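\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\DCF}{DCF}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\cb}{Cb}
\DeclareMathOperator{\RM}{RM}
\newcommand{\ind}{\mathop{\vcenter{\hbox{\oalign{\noalign{\kern-.3ex}\hfil$\vert$\hfil\cr
\noalign{\kern-.7ex}$\smile$\cr\noalign{\kern-.3ex}}}}}}

\begin{document}

\title[The abstract Dixmier-Moeglin equivalence]{Isolation without binding groups:\\ an elementary proof of the abstract Dixmier-Moeglin equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03C45, 03C95}
\keywords{totally transcendental theories, isolated types, minimal types}

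\begin{abstract}
Le\'on S\'anchez and Moosa characterised the isolated types of finite rank, in a class of totally transcendental theories, by their independence from nonisolated minimal types.
An elementary proof of their theorem is given.
Both implications are drawn from one observation: an isolated type stays isolated when realisations of a nonisolated minimal type are named.
Neither binding groups nor Hrushovski's theorem on locally modular regular types are needed.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Throughout, $T$ is a complete totally transcendental theory that eliminates imaginaries, and we work in a sufficiently saturated model $\U$.
Rank means $U$-rank unless Morley rank is specified, and the {\em minimal} types are the stationary types of rank one.
In~\cite{lsm}, Le\'on S\'anchez and Moosa proposed the following test for the isolation of $p=\tp(a/A)$.
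\begin{itemize}
\item[($\dagger$)]
$a\ind_{Ab}q(\U)$ whenever $b$ is a finite tuple from $\acl(Aa)$ and $q$ is a nonisolated minimal type in $S(Ab)$.
\end{itemize}
The test has its origin in the Dixmier-Moeglin equivalence problem.
The counterexamples of~\cite{pdme} come from finite rank types in $\DCF_0$ that are weakly orthogonal to the constants without being isolated, and~($\dagger$) strengthens weak orthogonality enough to exclude them.
See~\cite{survey} for a survey.

The purpose of this note is to give a simpler proof of the main theorem of~\cite{lsm}:
{\em If each minimal type of $T$ is either locally modular or nonorthogonal to a nonisolated minimal type over $\emptyset$, then the isolated types of finite rank are exactly the finite rank types satisfying}~($\dagger$).
It appears below as Theorem~\ref{main}.

The original proof obtains the necessity of~($\dagger$) from stable embeddedness and a Morley rank computation in a prime model.
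For sufficiency it invokes three further results: Hrushovski's theorem on locally modular regular types~\cite[Theorem~2]{udi}, the existence of internal quotients~\cite[Corollary~7.4.6]{gst}, and the definable binding group theorem.
We use none of these three.
Necessity comes from a few lines of forking calculus, Lemma~\ref{key}, and our main point is that the same lemma does the work of the binding group.
Indeed, once $a$ is algebraic over a parameter $m$ and some realisations of $q$, we can choose $m$ to have isolated type; the lemma then shows that $a$ has isolated type over those realisations, and~($\dagger$) lets us discard them.
The remaining two lemmas are short calculations with canonical bases.

Several ingredients are not new.
The division into cases by local modularity is that of~\cite{lsm}.
The independence asserted in Lemma~\ref{key} is essentially~\cite[Lemma~2.2]{lsm}, and its first step is folklore.
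Lemmas~\ref{coordinates} and~\ref{modular} are a variant of a result of Moosa and Pillay~\cite[Proposition~2.3]{mp}; we prove them directly, by the standard arguments that underlie internality and one-basedness.
Moving a parameter by definability of types while controlling Morley rank, as in Lemma~\ref{isolation}, is a familiar device from the study of orthogonality over models of $\omega$-stable theories.

Besides the basic calculus of forking, $U$-rank and Morley rank, we need only the following textbook facts; our reference for stability theory is~\cite{gst}.
We write $p|B$ for the nonforking extension of a stationary type $p$ to $B$, and $\cb(a/B)$ for the canonical base of $\stp(a/B)$.
\begin{enumerate}
\item
$\tp(ab/A)$ is isolated exactly when both $\tp(b/A)$ and $\tp(a/Ab)$ are.
In particular, if $\tp(b/A)$ is isolated and $a\in\acl(Ab)$ then $\tp(a/A)$ is isolated.
\item
A type with an isolated nonforking extension is isolated (by the open mapping theorem).
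\item
Every consistent formula over $A$ belongs to an isolated type in $S(A)$.
\item
$\cb(a/B)$ lies in $\acl(B)$, and in the definable closure of any infinite Morley sequence in $\stp(a/B)$.
For finite $a$ it can be taken to be a finite tuple.
\item
Every nonalgebraic stationary type $p$ of finite rank is nonorthogonal to a minimal type.
\end{enumerate}
To recall the reason for~(5), write $p=\tp(a/A)$, and let $c$ be the canonical base of an extension $\tp(a/E)$ of rank $U(p)-1$.
Choose $B\supseteq A$ with $U(c/B)=1$ and $B\ind_{Ac}a$.
As $\cb(a/Bc)=c\notin\acl(B)$, we have $U(a/B)>U(a/Bc)=U(p)-1$.
So $a\ind_AB$, and $p$ is nonorthogonal to $\stp(c/B)$.

\bigskip
\section{Necessity of~($\dagger$)}

\noindent
This direction needs no hypothesis on the rank of $p$ or on the minimal types of $T$.

\begin{proposition}\label{necessity}
Every isolated type satisfies~{\em($\dagger$)}.
\end{proposition}

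\begin{proof}
If $\tp(a/A)$ is isolated and $b\in\acl(Aa)$, then $\tp(a/Ab)$ is isolated by~(1).
If $q\in S(Ab)$ is minimal, then any finite tuple from $q(\U)$ is algebraic over $Ab$ together with a Morley sequence in $q$.
So it is enough to apply the next lemma over $Ab$.
\end{proof}

\begin{lemma}\label{key}
Suppose $\tp(m/A)$ is isolated, $q\in S(A)$ is minimal and nonisolated, and $d$ is a finite Morley sequence in $q$.
Then $m\ind_Ad$ and $\tp(m/Ad)$ is isolated.
\end{lemma}

\begin{proof}
Suppose first that $d$ has length one.
By~(1), no realisation of $q$ lies in $\acl(Am)$.
As $q$ is minimal, every realisation of $q$ therefore realises $q|Am$.
So $m\ind_Ad$, and $q$ has only one extension to $Am$.
Equivalently, $\tp(m/A)$ has only one extension to $Ad$, and hence $\tp(m/Ad)$ is isolated.
By~(2), the minimal type $q|Ad$ is again nonisolated.
The hypotheses thus hold over $Ad$, and the general case follows by induction on the length.
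\end{proof}

\bigskip
\section{Sufficiency of~($\dagger$)}

\noindent
Here is the hypothesis on $T$ from~\cite{lsm}, where it is verified for $\DCF_0$ and for the theory of compact complex manifolds.
It will be used only at the end of the proof of Theorem~\ref{main}.

\begin{assumption}\label{assumption}
Each minimal type is locally modular, or else is nonorthogonal to some nonisolated minimal type over $\emptyset$.
\end{assumption}

Let us say that $\tp(a/A)$ has {\em no proper factors} if $a\in\acl(Ac)$ for every $c\in\acl(Aa)\setminus\acl(A)$.
(With $\dcl(Aa)$ in place of $\acl(Aa)$ this is the condition of having no proper fibrations from~\cite{mp}.)
The theorem will reduce to this case, so {\em in the next three lemmas $p\in S(A)$ is a stationary type of finite rank with no proper factors}.

\begin{lemma}\label{coordinates}
Suppose $p$ is nonorthogonal to a minimal type $r$.
Then there is a set $B$, containing $A$ and the domain of $r$, over which each realisation of $p|B$ is interalgebraic with a finite Morley sequence in $r|B$.
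\end{lemma}

\begin{proof}
By nonorthogonality there are $C$, $a\models p|C$ and $d\models r|C$ with $d\in\acl(Ca)$.
Let $(C_id_i:i<\omega)$ be a Morley sequence in $\stp(Cd/Aa)$ that starts with $Cd$, and put $B:=\bigcup_iC_i$.
From $a\ind_AC$ we get $a\ind_AB$.
As $d_i\in\acl(C_ia)$, it follows that $r_i:=\tp(d_i/B)$ is the nonforking extension of the minimal type $\tp(d_i/C_i)$.
In particular $r_0=r|B$.
Since $Cd$ forks with $a$ over $A$, some element $c$ of $\cb(Cd/Aa)$ is outside $\acl(A)$.
By~(4), $c$ lies in $\acl(Aa)$ and in $\dcl(Bd_0d_1\dots)$.
As $p$ has no proper factors, $a\in\acl(Ac)$, and so
\[
\acl(Ba)=\acl(Bd_0d_1\dots).\tag{$*$}
\]

It remains to trade the $d_i$ for realisations of $r$.
They are dependent over $B$, because $U(a/B)$ is finite.
Any two members of a minimal dependent subset are interalgebraic, and not algebraic, over $B$ and the other members.
So $r_i$ is nonorthogonal to $r_j$ for some $i\neq j$, and hence, by indiscernibility, for all $i\neq j$.
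Thus each $r_i$ is nonorthogonal to $r$.
Enlarge $B$, independently from $a$, by parameters witnessing these nonorthogonalities.
Then~($*$) still holds, and each $d_i$ is interalgebraic over $B$ with some $d_i'\models r|B$.
A maximal $B$-independent subset of the $d_i'$ is the required Morley sequence.
\end{proof}

Recall that a minimal type $r\in S(C)$ is {\em modular} if any two finite tuples $d,d'$ from $r(\U)$ are independent over $C$ together with $r(\U)\cap\acl(Cd)\cap\acl(Cd')$.
This implies $\cb(d/Cd')\in\acl(Cd)$.
The type $r$ is {\em locally modular} if $r|Cd_0$ is modular for $d_0\models r$.

\begin{lemma}\label{modular}
If $p$ is nonorthogonal to a locally modular minimal type, then $p$ is minimal.
\end{lemma}

\begin{proof}
After naming a point, $p$ is nonorthogonal to a modular minimal type $r\in S(C)$.
Let $B\supseteq A\cup C$ be given by Lemma~\ref{coordinates}.
Consider any extension $\tp(a/E)$ of $p$, and put $c:=\cb(a/E)$.
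Conjugating over $A$, we may assume $aE\ind_AB$.
Then $c=\cb(a/BE)$, and $a$ is interalgebraic over $B$ with a tuple $d$ from $r(\U)$.

By~(4) there is a finite Morley sequence $d'$ in $\stp(d/BE)$, independent from $d$ over $BE$, with $\cb(d/BE)\in\dcl(d')$.
By modularity,
\[
\cb(d/BE)=\cb(d/Cd')\in\acl(Cd)\subseteq\acl(Ba).
\]
So $d$, and hence $a$, is independent from $BE$ over $\acl(Ba)\cap\acl(BE)$.
This gives $c\in\acl(Ba)$.
But $c\in\acl(E)$ is independent from $B$ over $Aa$, so in fact $c\in\acl(Aa)$.
As $p$ has no proper factors, either $c\in\acl(A)$ or $a\in\acl(Ac)\subseteq\acl(E)$.
That is, every extension of $p$ is nonforking or algebraic.
\end{proof}

We now come to the step for which~\cite{lsm} uses the binding group.

\begin{lemma}\label{isolation}
Suppose $p=\tp(a/A)$ is nonorthogonal to a nonisolated minimal type $q\in S(A)$, and $a\ind_Aq(\U)$.
Then $p$ is isolated.
\end{lemma}

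\begin{proof}
By Lemma~\ref{coordinates} there are $B\supseteq A$ and $a_0\models p|B$ such that $a_0$ is interalgebraic over $B$ with a finite Morley sequence $d_0$ in $q|B$.
Put $s:=\tp(d_0/A)$.
Both $a_0$ and $d_0$ are independent from $B$ over $A$, so $\RM(s)=\RM(p)$.
Let $\chi(y)\in s$ have least Morley rank and degree.
Then $s$ is the only type over $A$ that contains $\chi$ and has Morley rank at least $\RM(p)$.
Choose a formula $\theta(x,y,z)$ over $A$, true of $(a_0,d_0,m_0)$ for some $m_0$ from $B$, which implies $\chi(y)$ and has finitely many solutions in $x$ for each value of $(y,z)$.

Because $p$ is stationary, the set
\[
\{m:\ \exists y\,\theta(x,y,m)\text{ belongs to }p|Am\}
\]
is $A$-definable.
It contains $m_0$, so by~(3) it contains some $m$ with $\tp(m/A)$ isolated.
We may take $m\ind_Aa$, and then there is $d$ with $\models\theta(a,d,m)$.
Since $a\in\acl(Amd)$,
\[
\RM(d/A)\geq\RM(d/Am)\geq\RM(a/Am)=\RM(p).
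\]
As $d$ satisfies $\chi$, it realises $s$; that is, $d$ is a Morley sequence in $q$.

By Lemma~\ref{key}, $\tp(m/Ad)$ is isolated.
By~(1), so is $\tp(a/Ad)$.
But $a\ind_Ad$ by hypothesis, so $p$ is isolated by~(2).
\end{proof}

\begin{theorem}[Le\'on S\'anchez--Moosa {\cite[Theorem~3.2]{lsm}}]\label{main}
Under Assumption~\ref{assumption}, a type $\tp(a/A)$ of finite rank is isolated if and only if it satisfies~{\em($\dagger$)}.
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{necessity}.
For the other, assume~($\dagger$).
Among the finite tuples $b$ from $\acl(Aa)$ with $\tp(b/A)$ isolated, the empty tuple being one, choose $b$ with $U(a/Ab)$ least.
If $a\in\acl(Ab)$ then $\tp(a/A)$ is isolated by~(1), and we are done.

Otherwise, choose $e\in\acl(Aa)\setminus\acl(Ab)$ with $U(e/Ab)$ least.
Adjoining $\cb(e/Ab)$ to $b$ changes neither $\acl(Ab)$ nor the isolation of $\tp(b/A)$, so we may assume that $p:=\tp(e/Ab)$ is stationary.
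This finite rank type has no proper factors, by the choice of $e$ and the additivity of rank.
It is nonisolated, since otherwise $\tp(be/A)$ would be isolated while $U(a/Abe)<U(a/Ab)$.
And by~($\dagger$),
\[
e\ind_{Ab}q(\U)\quad\text{for every nonisolated minimal }q\in S(Ab).
\]
In particular $p$ is not minimal, as we could then take $q=p$.

By~(5), $p$ is nonorthogonal to a minimal type $r$, and by Lemma~\ref{modular}, $r$ is not locally modular.
So Assumption~\ref{assumption} provides a nonisolated minimal $q_0\in S(\emptyset)$ that is nonorthogonal to $r$, and hence, as $r$ is minimal, to $p$.
By~(2), the minimal type $q:=q_0|Ab$ is nonisolated.
Now Lemma~\ref{isolation}, applied over $Ab$, says that $p$ is isolated.
This contradiction completes the proof.
\end{proof}

\bigskip

\end{document}
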